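\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The largest minimum semidegree forced by outdegree\\ in digraphs and oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $n$-vertex digraph with minimum outdegree $d$ has a subgraph whose minimum semidegree $c$ satisfies
\[
\binom{d+1}2+\binom{c+1}2\le cn\,,
\]
and that this is best possible for all $n$ and $d$. For oriented graphs, we determine the corresponding threshold on $n$ up to an additive error smaller than $3$. This sharpens a theorem of Grzesik, R\"odl and Volec and solves both of their problems on the dense case.
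\end{abstract}

\section{Introduction}

A graph of large average degree has a subgraph of large minimum degree. Transitive tournaments show that having many arcs does not force a subgraph in which all indegrees and outdegrees are large. Such a subgraph does exist in dense Eulerian digraphs, as shown by Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY}.

Grzesik, R\"odl and Volec~\cite{GRV} proved that a condition on the outdegrees alone is also enough. If all $n$ vertices have outdegree at least $d$, then some subgraph has all indegrees and outdegrees at least $d(d+1)/(2n)$. Their bound is asymptotically tight when $d=o(n)$. They asked for the correct bound when $d=\alpha n$, both for digraphs and for oriented graphs. We answer these two questions for every $\alpha$.

\subsection{Notation}

Digraphs have no loops or parallel arcs, but may have two opposite arcs between a pair of vertices. An \emph{oriented graph} has no such pair. We write $\delta^+$ and $\delta^-$ for the minimum outdegree and indegree, $\delta^\pm:=\min\{\delta^+,\delta^-\}$ for the \emph{minimum semidegree}, and
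\[
\sigma(G):=\max_{\emptyset\ne H\subseteq G}\delta^\pm(H)\,.
\]
This parameter is a directed analogue of degeneracy; compare the weak degeneracy of Bokal et al.~\cite{BFJKM}. We put $[n]:=\{1,\dots,n\}$ and $x_+:=\max\{x,0\}$.

Following~\cite{GRV}, let $h(\alpha)$ be the lower limit, as $n\to\infty$, of the minimum of $\sigma(G)/n$ over $n$-vertex digraphs with $\delta^+(G)\ge\alpha n$. For $\alpha<1/2$, define $\widehat h(\alpha)$ in the same way using oriented graphs. For integers $1\le c<d$, let $n(c,d)$ be the least order of an oriented graph $G$ with $\delta^+(G)\ge d$ and $\sigma(G)\le c$.

\subsection{Our results}

The best earlier lower bounds we know of are those of~\cite{GRV}:
\[
h(\alpha)\ge\max\Big\{\frac{\alpha^2}2,\,1-\sqrt{3-4\alpha+\alpha^2}\Big\},\qquad
\widehat h(\alpha)\ge\max\Big\{\frac{\alpha^2}2,\,1-\alpha-\sqrt{3-8\alpha+4\alpha^2}\Big\}.
\]
Problems 1 and 2 of that paper ask for the values of $h$ and $\widehat h$. For digraphs there is an exact answer at every order.

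\begin{theorem}\label{thm:digraph}
Let $0\le d<n$. The minimum of $\sigma(G)$ over all $n$-vertex digraphs with $\delta^+(G)\ge d$ is the least integer $c\ge0$ such that
\begin{equation}\label{eq:main}
\binom{d+1}2+\binom{c+1}2\le cn\,.
\end{equation}
In particular, $h(\alpha)=1-\sqrt{1-\alpha^2}$ for every $\alpha\in(0,1)$.
\end{theorem}

Thus a digraph with $\delta^+\ge d$ and $\sigma\le c$, where $1\le c\le d$, exists exactly when $n\ge\frac{d(d+1)}{2c}+\frac{c+1}2$. For oriented graphs the second term has a more complicated form. To describe it, set
\[
\xi:=4-\sqrt{14},\qquad k_0:=1-\frac{\xi^2}4=2\sqrt{14}-\frac{13}2\approx0.9833\,.
\]
Let $U_1\approx1.4845$ be the largest root of $3u^3-12u+8$, and let
\[
V_1:=\sqrt{U_1^2+2U_1}\approx2.2743,\qquad V_2:=1+\sqrt{26-6\sqrt{14}}\approx2.8842\,.
\]
Given reals $V,k\ge0$, we use throughout the abbreviations
\begin{equation}\label{eq:abbr}
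g(s):=k+\frac{s^2}2,\qquad U:=g(V)-V,\qquad \rho:=2\sqrt{(1-k)_+}\,.
\end{equation}

\begin{theorem}\label{thm:oriented}
For all integers $1\le c<d$,
\begin{equation}\label{eq:ncd}
\left|\,n(c,d)-\frac{d(d+1)}{2c}-c\left(\frac32+\kappa\Big(\frac{2d+1}{2c}-1\Big)\right)\right|<3\,,
\end{equation}
where $\kappa$ is the following continuous function.
\begin{enumerate}
\item[(i)] If $0\le V\le V_1$, then $\kappa(V)=\kappa_1(V):=\sqrt{1+V^2}-1+V-V^2/2$.
\item[(ii)] If $V\ge V_2$, then $\kappa(V)=k_0$.
\item[(iii)] If $2\le V\le V_2$, then $\kappa(V)$ is the infimum of those $k\in[k_0,3/2]$ for which either $V\ge\sqrt8$ and $U\ge2+\rho$, or there are reals $p,q$ with
\begin{gather}
0\le p\le1+\rho,\qquad p+q\ge U,\tag{S0}\\
q\le g(p),\tag{S1}\\
V+\tfrac12(U+q-V)_+^2\le g(U),\tag{S2}\\
(V-q)(V-U)+\tfrac12(p+q-U)^2\le k,\tag{S3}\\
(q-1-\rho)(2-\rho-p)\le g(1-\rho)-1-\rho\quad\text{if }k<1.\tag{S4}
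\end{gather}
\end{enumerate}
The value $n(c,d)$ is attained by a tournament.
\end{theorem}

\begin{corollary}\label{cor:hhat}
For every $\alpha\in(0,1/2)$, the value $\widehat h(\alpha)$ is the least $\gamma\in(0,\alpha]$ with
\[
\frac{\alpha^2}{2\gamma}+\gamma\Big(\frac32+\kappa\Big(\frac\alpha\gamma-1\Big)\Big)\le1\,.
\]
In particular, with $K:=2\sqrt{14}-5$,
\[
\widehat h(\alpha)=
\begin{cases}
\dfrac{1-\sqrt{1-2K\alpha^2}}{2K}&\text{if }\alpha\le\alpha_2:=\dfrac{V_2+1}{(V_2+1)^2/2+K}\approx0.3874,\\[3ex]
1-\alpha-\sqrt{2(1-\alpha)(1-2\alpha)}&\text{if }\alpha\ge\alpha_1:=\dfrac{V_1+1}{U_1+2V_1+2}\approx0.4076.
\end{cases}
\]
\end{corollary}

Between $\alpha_2$ and $\alpha_1$, the value is given by the finite system in (iii); we have no closed formula covering that interval.

Section~\ref{sec:digraph} contains the short proof of Theorem~\ref{thm:digraph}. In Section~\ref{sec:reduction} we reduce the oriented case to a problem about monotone curves in a rectangle, which we solve in Section~\ref{sec:kappa}. Corollary~\ref{cor:hhat} is deduced in Section~\ref{sec:dense}.

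\section{Proof of Theorem~\ref{thm:digraph}}\label{sec:digraph}

We start from the deletion procedure of~\cite{GRV}. Suppose that $\sigma(G)\le c$, and repeatedly delete a vertex whose current outdegree or indegree is at most $c$. Now put the vertices back in the reverse order, placing them on a line. A vertex deleted for its outdegree goes to the left end, and any other vertex goes to the right end. We call a vertex \emph{older} than those placed after it. An arc is \emph{forward} if it points from left to right, and it is \emph{owned} by its younger end. The resulting \emph{arrangement} has two properties:
\begin{itemize}
\item the vertices present at any moment form an interval of the line;
\item every vertex owns at most $c$ forward arcs.
\end{itemize}

Let $\delta^+(G)\ge d$ and $c=\sigma(G)$. The $i$-th oldest vertex owns at most $\min\{c,i-1\}$ forward arcs, so there are at most $cn-\binom{c+1}2$ forward arcs. For $j\le d$, the $j$-th vertex from the left is the tail of at least $d+1-j$ forward arcs, so there are at least $\binom{d+1}2$ of them. This proves~\eqref{eq:main}. It is the count of~\cite{GRV}, with the saving on the $c$ oldest vertices taken into account.

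Conversely, let $c$ be the least solution of~\eqref{eq:main}. Then $c\le d$, and~\eqref{eq:main} can be rewritten as $\binom{d-c+1}2\le c(n-d-1)$. On the vertex set $[n]$, take all arcs $ji$ with $j>i$. We wish to add forward arcs so that each $i\le d$ is the tail of $d+1-i$ of them and no vertex is the head of more than $c$. By the max-flow min-cut theorem, this is possible if every $S=\{i_1<\dots<i_s\}\subseteq[d]$ satisfies
\[
\sum_{l=1}^s(d+1-i_l)\le\sum_{j=1}^n\min\{c,|S\cap[j-1]|\}=\sum_{l=1}^{\min\{c,s\}}(n-i_l)\,.
\]
For $s\le c$ this is clear. For $s>c$, since $i_l\ge l$, the left side exceeds the right side by at most $\binom{d-c+1}2-c(n-d-1)\le0$. The digraph obtained has $\delta^+\ge d$, and the largest vertex of any subgraph has indegree at most $c$ in it. The formula for $h$ follows by solving $\alpha^2+\gamma^2=2\gamma$. \qed

\section{Tournaments and staircases}\label{sec:reduction}

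\subsection{An exact criterion}

Fix $1\le c<d$ and $n\ge2d+1$, and put
\[
D:=d-c,\qquad N:=n-d-c-1,\qquad E:=cN-\binom{D+1}2.
\]
Given integers $0\le b_1\le\dots\le b_D\le N$, let $a_j:=|\{i\in[D]:b_i<j\}|$ for $j\ge1$, and let $b_i:=N$ for $i>D$.

\begin{prop}\label{prop:exact}
If some $n$-vertex oriented graph has $\delta^+\ge d$ and $\sigma\le c$, then there are $0\le b_1\le\dots\le b_D\le N$ such that, for all integers $s\ge0$,
\begin{equation}\label{eq:windows}
\sum_{j=s+1}^{s+c}a_j\le E+\binom{s+1}2\qquad\text{and}\qquad\sum_{i=s+1}^{s+c}b_i\le E+\binom{s+1}2.
\end{equation}
Conversely, if such a sequence exists, then some $n$-vertex tournament has $\delta^+\ge d$ and $\sigma\le c$.
\end{prop}

\begin{proof}
The first inequality for $s>N$ follows from the case $s=N$, and the second for $s>D$ follows from the case $s=D$. We therefore ignore these values of $s$.

Name $n$ points on a line, from left to right, as
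\[
x_D,\dots,x_1,\quad\text{a set $Z$ of $2c+1$ points},\quad y_1,\dots,y_N\,.
\]
Let $X$ and $Y$ be the sets of the $x_i$ and of the $y_j$. Give $x_i$ the weight $\omega(x_i):=c+i$, give $y_j$ the weight $\omega(y_j):=-(c+j)$, and give the points of $Z$ weight $0$. We use the initial segments
\[
R_s:=X\cup Z\cup\{y_1,\dots,y_s\},\qquad L_s:=\{x_{s+1},\dots,x_D\}.
\]
Each such segment $S$ satisfies $\omega(S)=d|S|-\binom{|S|}2$. Since $\sum_{i\le D}\min\{c,(b_i-s)_+\}=\sum_{j=s+1}^{s+c}(D-a_j)$, and symmetrically, the two inequalities in~\eqref{eq:windows} are respectively equivalent to
\begin{align}
\omega(R_s)&\le c(N-s)+\sum_{i=1}^D\min\{c,(b_i-s)_+\},\label{eq:R}\\
\omega(L_s)&\le c(D-s)+\sum_{j=1}^N\min\{c,(a_j-s)_+\}.\label{eq:L}
\end{align}

\emph{Necessity.} Take an arrangement of the oriented graph, and let $b_i$ be the number of vertices of $Y$ older than $x_i$. By the interval property, these vertices are $y_1,\dots,y_{b_i}$, and the sequence $(b_i)$ is nondecreasing. Hence the vertices of $X$ older than $y_j$ are $x_1,\dots,x_{a_j}$.

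At least $\omega(R_s)$ arcs leave $R_s$, and all of them are forward. If $s\ge b_1$, then every $y_j$ with $j>s$ is younger than $x_1$, and so younger than every vertex between $x_1$ and $y_j$. Thus an arc leaving $R_s$ is owned by its head or by a vertex of $X$. This gives~\eqref{eq:R} for $s\ge b_1$. In the same way,~\eqref{eq:L} holds for $s\ge a_1$.

One of $a_1,b_1$ is zero. Say $a_1=0$ and $b_1=l$; the other case is symmetric. The second inequality in~\eqref{eq:windows} then holds for all $s$, and for $s=0$ it gives $E\ge cl$. It remains to prove the first inequality for $s=l-e$ with $e\ge1$. We have $a_j=0$ for $j\le l$, so the sum vanishes if $e\ge c$. Otherwise, by monotonicity and the case $s=l$, it is at most
\[
\Big(1-\frac ec\Big)\Big(E+\binom{l+1}2\Big)\le E+\binom{l+1}2-el\le E+\binom{s+1}2.
\]

\emph{Sufficiency.} Put a regular tournament on $Z$ and orient all other pairs from right to left. Every vertex $v$ now has outdegree $d-\omega(v)$. Declare $Z$ to be oldest, followed by the $x_i$ and the $y_j$, each in increasing order of index, with $x_i$ coming after exactly $b_i$ vertices of $Y$. Arcs inside $Z$ have no owner, and every other arc is owned by its younger end. So $x_i$ owns only incoming arcs and $y_j$ owns only outgoing arcs.

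If every vertex reverses at most $c$ of its own arcs, the resulting tournament has $\sigma\le c$. Indeed, a subgraph of $Z$ has at most $2c+1$ vertices, and in any other subgraph the youngest vertex has indegree or outdegree at most $c$.

Reversing an arc moves one unit of outdegree from its tail to its head. We thus need an integral flow along the owned arcs, each of capacity one, with net inflow at least $\omega(v)$ at each $v$, in which the arcs of any one owner carry at most $c$ units. The last condition is enforced by routing these arcs through an auxiliary vertex joined to the owner by an arc of capacity $c$. By the max-flow min-cut theorem, the flow exists if every vertex set $S$ satisfies
\[
\Psi(S):=\sum_v\min\{c,\text{number of arcs owned by $v$ that enter $S$}\}-\omega(S)\ge0\,.
\]
Only vertices of $X\cap S$ and $Y\setminus S$ contribute to the sum.

Suppose that $|S\cap Z|\ge c$. Then each vertex of $Y\setminus S$ contributes exactly $c$. Adding $Z$ to $S$ does not increase $\Psi$. Neither does adding $x_i$, whose weight exceeds $c$. Finally, neither does replacing $S\cap Y$ by $\{y_1,\dots,y_s\}$, where $s=|S\cap Y|$. So $\Psi(S)\ge\Psi(R_s)$, which is nonnegative by~\eqref{eq:R}.

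Otherwise $|Z\setminus S|\ge c$, and each vertex of $X\cap S$ contributes exactly $c$. We may now remove $Z$ and $Y$ from $S$, and then replace $S$ by the set $L_s$ of the same size, without increasing $\Psi$. So $\Psi(S)\ge0$ by~\eqref{eq:L}.
\end{proof}

\subsection{The continuous problem}

Let $V,k\ge0$ be such that $U\ge0$, with the notation~\eqref{eq:abbr}. A \emph{staircase} is a continuous curve $\Gamma$ from $(0,0)$ to $(U,V)$ along which both coordinates are nondecreasing. Let $\varphi(u)$ be its height at abscissa $u$, and $\psi(v)$ its abscissa at height $v$; where there is a choice, it does not matter. Put $\varphi(u):=V$ for $u>U$ and $\psi(v):=U$ for $v>V$. Define
\[
F(u):=\int_0^u\varphi,\qquad F^*(v):=\int_0^v\psi,
\]
\[
A(s):=F(s+1)-F(s),\qquad B(s):=F^*(s+1)-F^*(s).
\]
We call $(V,k)$ \emph{feasible} if some staircase satisfies
\begin{equation}\label{eq:AB}
A(s)\le g(s)\quad\text{and}\quad B(s)\le g(s)\qquad\text{for all }s\ge0\,.
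\end{equation}
From now on, $\kappa(V)$ denotes the infimum of all $k$ with $(V,k)$ feasible.

The function $F$ is convex, and $F^*(v)=\max_{0\le u\le U}(uv-F(u))$. If $(u,v)\in\Gamma$, then $v$ is a subgradient of $F$ at $u$ and $F(u)+F^*(v)=uv$. For such a point,~\eqref{eq:AB} also gives $v\le g(u)$ and $u\le g(v)$. The condition on $B(s)$ is automatic for $s\ge V-1$, because there $g(s)\ge U$.

Suppose that $(V,k)$ is feasible and $k'\ge k+(V+V'+1)|V-V'|$. Then $(V',k')$ is feasible. Indeed, its parameter $U'$ is at least $U$, and we can use the height $\min\{\varphi,V'\}$ on $(0,U)$ and $V'$ afterwards. This increases $A$ by at most $|V-V'|$ and leaves $\psi$ unchanged on $(0,V')$. As $\kappa(0)=0$, it follows that $\kappa$ is finite and continuous, and that feasibility is monotone in $k$.

\begin{proof}[Proof of~\eqref{eq:ncd}]
Put $V:=(D+\frac12)/c$. We use the identities
\[
\frac1c\binom{D+1}2+d+c+1=\frac{d(d+1)}{2c}+\frac{3c+1}2,\qquad cU=ck+\frac1c\binom{D+1}2+\frac1{8c}-D-\frac12\,.
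\]

Let $n=n(c,d)$, take a sequence as in Proposition~\ref{prop:exact}, and set $k:=(E+c)/c^2$. The second inequality in~\eqref{eq:windows} for $s=D-1$ says that $b_D\le N-D$. Hence $b_D+\frac12\le cU\le N+\frac12$. Consider the lattice path from $(0,0)$ to $(b_D,D)$ whose $i$-th vertical step has abscissa $b_i$. Translate it by $(\frac12,\frac12)$, join it to the origin by a segment, scale it by $1/c$, and prolong it horizontally to $(U,V)$.

Between consecutive integers, the linear interpolation of $\binom{s+1}2$ is at most $\binom{s+1}2+\frac18=\frac12(s+\frac12)^2$. So~\eqref{eq:windows} shows that $c^2A(s)$ and $c^2B(s)$ are at most $E+\frac c2+\frac12(cs)^2$ for $cs\ge\frac12$, and at most $E+\frac c2$ for $cs\le\frac12$. Thus $k\ge\kappa(V)$, that is,
\[
n(c,d)\ge\frac{d(d+1)}{2c}+c\Big(\frac32+\kappa(V)\Big)-\frac12\,.
\]

Conversely, take a feasible $(V,k)$ with $k<\kappa(V)+\frac1{8c}$. Put
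\[
N:=\Big\lceil\frac1c\binom{D+1}2+ck+\frac98\Big\rceil,\qquad b_i:=\Big\lceil c\,\psi\Big(\frac{i-1/2}c\Big)\Big\rceil\quad(i\in[D]).
\]
Then $E\ge c^2k+c+\frac18$ and $b_D\le cU+1\le N-D$. Also $a_j\le c\varphi(u)+\frac12$ whenever $cu>j-1$. Therefore
\[
\sum_{j=s+1}^{s+c}a_j\le\frac c2+c^2A\Big(\frac sc\Big),\qquad
\sum_{i=s+1}^{s+c}b_i\le c+c^2B\Big(\frac{s+1/2}c\Big)\quad\text{if }s+c\le D,
\]
and both bounds are at most $E+\binom{s+1}2$. If $s\le D<s+c$, the second sum is at most $cN-(D-s)D\le E+\binom{s+1}2$. So Proposition~\ref{prop:exact} applies and gives
\[
n(c,d)\le N+d+c+1<\frac{d(d+1)}{2c}+c\Big(\frac32+\kappa(V)\Big)+3\,.\qedhere
\]
\end{proof}

\section{The value of $\kappa$}\label{sec:kappa}

In this section we prove (i)--(iii) of Theorem~\ref{thm:oriented}. We write
\[
w:=\frac{V^2}2-V=U-k,\qquad\lambda:=V-U=2-k-\frac{(V-2)^2}2,\qquad\theta:=\frac12-2\rho+\frac{\rho^2}4 .
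\]
For $k<1$ we have $\theta=g(1-\rho)-1-\rho$, and $k\ge k_0$ is equivalent to each of $\rho\le\xi$ and $\theta\ge0$. Let $\Phi(p,q)$ be the left side of (S3). With $m:=V-q$, we have
\begin{equation}\label{eq:Phi}
\Phi(p,q)=\tfrac12\big(V^2+m^2+(U-p)^2\big)+pq-UV\,.
\end{equation}

\subsection{Two lower bounds}

If $(V,k)$ is feasible, then $V\le g(U)$. For $U\ge0$, this inequality is equivalent to $U\ge\sqrt{1+V^2}-1$, and hence to $k\ge\kappa_1(V)$. So
\begin{equation}\label{eq:kappa1}
\kappa(V)\ge\kappa_1(V)\qquad\text{for all }V\ge0\,.
\end{equation}
The function $\kappa_1$ is decreasing on $[2,\infty)$, with $\kappa_1(2)<1.24$ and $\kappa_1(2.6)>1$.

For $v\le V$ we have $F(u)+F^*(v)\ge uv+(u-U)_+(V-v)$. Applying this at $(s+1,t+1)$ and using~\eqref{eq:AB}, we obtain, for $s\ge0$ and $0\le t\le V-1$,
\begin{equation}\label{eq:Y}
F(s)+F^*(t)-st\ge2-2k-\frac{(s-1)^2+(t-1)^2}2+(s+1-U)_+(V-1-t)\,.
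\end{equation}

\begin{lemma}\label{lem:corner}
Let $V\ge2$ and $k<1$, and let $\Gamma$ satisfy~\eqref{eq:AB}. Then $k\ge k_0$, and the following hold.
\begin{enumerate}
\item[(a)] If $\Gamma$ passes weakly above $(1,1)$, then there is $\eta\in[\rho,0.3]$ such that
\begin{equation}\label{eq:star}
F(u)-F(1-\eta)\ge(1+\eta)(u-1+\eta)-\frac{\eta^2-\rho^2}2\qquad\text{for all }u\ge0\,.
\end{equation}
\item[(b)] Otherwise, $U\ge2+\rho$ and $\Gamma$ contains a point $(u,1)$ with $u\ge1+\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:kappa1} we have $V>2.6$ and $U>1.7$. Note that $2-2k=\rho^2/2$.

(a) Move a point $(s,1+\eta)$ along $\Gamma$ from the line $u+v=2$ to the line $u=1$. Throughout, $0\le1-s\le\eta<\frac12$, because $1+\eta\le g(1)$. Follow also the point $(1-\eta,t)$, where $t:=s+\eta$. It starts directly below the moving point and ends directly to its left. So at some moment both points lie on $\Gamma$; fix this moment. Substituting $F^*(t)=(1-\eta)t-F(1-\eta)$ into~\eqref{eq:Y} gives~\eqref{eq:star} for $u=s$.

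The slopes of $F$ on $[0,s]$ are at most $1+\eta$, so $\eta\ge\rho$. Since $1+\eta$ is a subgradient at $s$, inequality~\eqref{eq:star} holds for all $u$. Taking $u=2-\eta$ and using $A(1-\eta)\le g(1-\eta)$, we find
\[
\eta^2-2\eta+\tfrac12\ge\tfrac34\rho^2 .
\]
The left side decreases on $[0,\frac12]$. Hence $\eta<0.3$, and the inequality remains true with $\rho$ in place of $\eta$. This says that $\theta\ge0$, so $k\ge k_0$.

(b) The argument above used only~\eqref{eq:AB} and~\eqref{eq:Y} without its last term, for $s,t\le\frac32$. It therefore applies with the two coordinates exchanged. It gives $k\ge k_0$ and a point $(1+\eta,s)\in\Gamma$ with $s\le1$ and $\eta\ge\rho$. So $\Gamma$ contains a point $(1+z,1)$ with $\rho\le z<\frac12$. At this point~\eqref{eq:Y} reads
\[
(z-\rho)\cdot\frac{z+\rho}2\ge(z+2-U)_+(V-2)\,.
\]
Since $(z+\rho)/2<V-2$, this forces $z+2-U\le z-\rho$.
\end{proof}

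We will need the following elementary estimates.

\begin{lemma}\label{lem:num}
Let $2\le V\le V_2$, $k_0\le k\le\frac32$ and $V\le g(U)$. Then $0<\lambda\le1$ and $U\ge1+\rho$. Moreover:
\begin{enumerate}
\item[(a)] if $k<1$ and $q$ satisfies $(V-q)\lambda\le k$, then $V-q<1.65$ and $q>1.24+\rho^2\ge1+\rho$;
\item[(b)] if $k\ge1$, then $q=U-1$ satisfies (S2).
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1.609-k\le\lambda\le2-k$ and $U\ge\sqrt5-1$. If $k<1$, then $V>2.6$, so $\lambda<0.84$ and $U>1.7$. This gives the first assertions.

(a) We have $V-q\le k/\lambda<1/0.609<1.65$. For fixed $k$, the function $V-k/\lambda$ is concave in $V$. At $V=2.6$ it exceeds $1.38$. At $V=V_2$ it is at least
\[
2.884-\frac{1-\rho^2/4}{0.609+\rho^2/4}>1.24+\rho^2 ,
\]
where we used $\rho\le\xi<0.26$.

(b) This is clear if $2U\le V+1$. Otherwise, note that $1+\frac12U^2-V-\frac12(2U-1-V)^2$ is concave in $U$. It equals $(V-3)^2/8$ at $U=(V+1)/2$ and $\frac12$ at $U=V$, so it is nonnegative in between.
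\end{proof}

\subsection{Necessity of the system}

\begin{lemma}\label{lem:nec}
Let $(V,k)$ be feasible, with $2\le V\le V_2$ and $k\le\frac32$. Then either $V\ge\sqrt8$ and $U\ge2+\rho$, or (S0)--(S4) have a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corner} we have $k\ge k_0$, so Lemma~\ref{lem:num} applies. Let $(p,t)$ be the point of $\Gamma$ with $p+t=U$. There are $m\ge p$ and $q=V-m\ge t$ such that
\begin{equation}\label{eq:chord}
F(u)\ge F(p)+q(u-p)\quad\text{for all }u\ge m,\quad\text{with equality for }u=m.
\end{equation}
Indeed, if the right derivative of $F$ at $p$ is at least $V-p$, take $m=p$. Otherwise, apply the intermediate value theorem to the slope of the chord of $F$ over $[p,m]$. Note that $p+q\ge U$ and $m-p\le\lambda\le1$.

Taking $u=p+1$ in~\eqref{eq:chord} gives $q\le A(p)$, and hence (S1). If $m\ge U$, then (S2) says only that $V\le g(U)$. If $m<U$, then (S2) follows from
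\[
g(m)\ge F(U)+V(m+1-U)-F(m)\ge q(U-m)+V(m+1-U)\,.
\]
Next, we have $F(m+1)+F^*(t+1)\ge V(m+1-U)+U(t+1)$ and $F(m)+F^*(t)=pt+q(m-p)$. Therefore
\[
g(m)+g(t)\ge V(m+1-U)+U(t+1)-pt-q(m-p)\,.
\]
By~\eqref{eq:Phi}, this is (S3).

\smallskip
\emph{Case 1: $p<1+\rho$.} Then (S0) holds, and it remains to prove (S4) for $k<1$. Alternative (b) of Lemma~\ref{lem:corner} is impossible, since it would give $t\le1$ and $U=p+t<2+\rho$. So let $\eta$ be as in (a). By Lemma~\ref{lem:num}, $m<1.65<2-\eta$. Combining~\eqref{eq:chord} at $u=2-\eta$ with~\eqref{eq:star} at $u=p$, we get
\[
q(2-\eta-p)+(1+\eta)(p-1+\eta)-\frac{\eta^2-\rho^2}2-g(1-\eta)\le0\,.
\]
The left side is linear in $\eta$, with slope $1+p-q\ge1+p-g(p)\ge0$. We may thus replace $\eta$ by $\rho$, which gives (S4).

\smallskip
\emph{Case 2: $p\ge1+\rho$.} If $k<1$, then $U\ge2+\rho$; this is part of alternative (b) of Lemma~\ref{lem:corner}, and under (a) it follows from $t\ge1$. If $k\ge1$ and $V\ge\sqrt8$, then $U\ge1+w>2$. So we may assume that $V<\sqrt8$, and hence $w<4-\sqrt8$. We modify $(p,q)$ to obtain a solution.

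Put $p_0:=1-\rho$, $q_0:=g(p_0)$ and $\zeta:=\frac32+\frac12\rho^2-w<4$. Then $p_0+q_0-U=\zeta-2\rho$. We claim that
\begin{equation}\label{eq:zeta}
\zeta\ge2\rho\qquad\text{and}\qquad2\zeta\ge\lambda\,.
\end{equation}
The first inequality is clear if $\rho=0$. Otherwise $\rho\le U-2<3-\sqrt8$, so
\[
\zeta-2\rho\ge\tfrac32-(4-\sqrt8)-2(3-\sqrt8)+\tfrac12(3-\sqrt8)^2=0\,.
\]
The second holds because $2\zeta-\lambda=3+\rho^2+k-V^2/2$ and $\rho^2+k\ge1$.

Suppose that $q\ge q_0$. Then $(p_0,q_0)$ satisfies (S0), (S1), (S2) and (S4). To check (S3), write $e:=p-p_0\ge2\rho$ and $f:=q-q_0\ge0$. By~\eqref{eq:zeta},
\[
\Phi(p,q)-\Phi(p_0,q_0)\ge\zeta(e-f)+\tfrac12(e+f)(e+f-4\rho)\,.
\]
If $f\le e$, the right side is at least $\frac12(e+f)^2-4\rho f\ge\frac12(e-f)^2$. If $f>e$, then (S1) gives $f-e\le\frac12e(e-2\rho)$, and the right side is at least $(2-\zeta/2)\,e(e-2\rho)\ge0$. So $(p_0,q_0)$ is a solution.

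Suppose that $q<q_0$. Put $q':=\max\{q,U-1\}\le q_0$ and $p':=\max\{p_0,U-q'\}\le1$. Then $(p',q')$ satisfies (S0), (S1) and (S4). Both terms of $\Phi(p',q')$ are at most the corresponding terms of $\Phi(p,q)$, so (S3) holds. Finally, (S2) needs checking only if $q'=U-1>q$. In that case $k\ge1$, as $k<1$ would give $q>1.24>U-1$. So Lemma~\ref{lem:num}(b) applies.
\end{proof}

\subsection{Constructions}

\begin{lemma}\label{lem:suff}
Let $2\le V\le V_2$ and $k_0\le k\le\frac32$. If (S0)--(S4) have a solution $(p,q)$, then $(V,k)$ is feasible.
\end{lemma}

\begin{proof}
By (S2), Lemma~\ref{lem:num} applies. In particular $p\le U$, and $q>1+\rho$ if $k<1$. Also $0\le q\le2\le V$ by (S0) and (S1). Put $r:=\min\{p,1-\rho\}$ and
\[
F_0(u):=(1+\rho)(u-r)_++(q-1-\rho)(u-p)_+\,.
\]
If $r=p$, which is always so for $k\ge1$, then $F_0(u)=q(u-p)_+$. In all cases $F_0$ is convex. For $0\le t\le t_0:=\min\{q,V-1\}$, define
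\[
F_0^*(t):=\max_{u\ge0}(ut-F_0(u)),\qquad\ell_t(u):=(t+1)u-F_0^*(t)-g(t)\,.
\]
The maximum is attained in $[0,p]$. Let $F$ be the pointwise maximum of $F_0$ and all the $\ell_t$ on $[0,U]$, continued with slope $V$ beyond $U$. It is convex with slopes in $[0,V]$, and $F(0)=0$, so it comes from a staircase. We verify~\eqref{eq:AB}.

Put $G(s,t):=F_0(s)+F_0^*(t)-st\ge0$. If $k<1$, then $F_0(s)\ge(1+\rho)(s-r)$ and $F_0^*(t)\ge rt$, so
\begin{equation}\label{eq:gain}
G(s,t)\ge(s-r)(1+\rho-t)\,.
\end{equation}

\emph{Step 1: $F=F_0$ on $[0,p]$.} We need $G(u,t)+g(t)\ge u$ for $u\le p$. This is clear if $u\le k$. Otherwise $k<1$, $r=1-\rho\le k$, and $e:=u-r\in[0,2\rho]$. By~\eqref{eq:gain},
\[
G(u,t)+g(t)-u\ge\rho e-\tfrac12e^2+k-r\ge0\,.
\]

\emph{Step 2: the bound on $B$.} By Step 1, $F^*(t)=F_0^*(t)$ for $t\le t_0$. As $F\ge\ell_t$, we have $F^*(t+1)\le F_0^*(t)+g(t)$, so $B(t)\le g(t)$ for these $t$. For $t>q$, the derivative of $B$ is $\psi(t+1)-\psi(t)\le U-p\le q<t$. Thus the bound holds for all $t\le V-1$, which suffices.

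\emph{Step 3: $F_0(s+1)\le F_0(s)+g(s)$ for all $s\ge0$.} For $s=r$, this is (S1) if $r=p$ and (S4) if $r<p$. For $s=r-e$ with $e>0$, convexity and $g(r)\ge r$ give
\[
F_0(s+1)\le(1-e)g(r)\le g(r)-er\le g(s)\,.
\]
For $r<s<p$, the derivative of $F_0(s+1)-F_0(s)$ is $q-1-\rho$, which by (S4) is at most $\theta/(1-2\rho)\le\frac12\le s$. For $s>p$ the derivative is zero.

\emph{Step 4: $\ell_t(s+1)\le F_0(s)+g(s)$ for all $s\ge0$.} This is equivalent to
\[
G(s,t)\ge2-2k-\tfrac12\big((s-1)^2+(t-1)^2\big).
\]
It is trivial unless $k<1$ and $|s-1|,|t-1|\le\rho$. In that case it follows from~\eqref{eq:gain}, from $r\le1-\rho$, and from the identity
\[
(s-1+\rho)(1+\rho-t)-\tfrac12\big(\rho^2-(s-1)^2-(t-1)^2\big)=\tfrac12(\rho+s-t)^2 .
\]

\emph{Step 5: the bound on $A$.} Steps 3 and 4 cover $s\le U-1$. For $s\ge U$ we have $A(s)=V\le g(U)$. Let $U-1\le s\le U$. Then $F(s+1)=F(U)+V(s+1-U)$ and $F(s)\ge F_0(p)+q(s-p)$. With $m:=V-q$ and $H:=k-\frac12m^2-pq-V+UV$, it therefore suffices to show that
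\[
F(U)-F_0(p)\le H+\tfrac12(s-m)^2 .
\]
If $F(U)=F_0(U)$, then by (S2),
\[
F(U)-F_0(p)-H=V-g(U)+\tfrac12(U-m)^2\le\tfrac12(m-U)_+^2\le\tfrac12(s-m)^2 .
\]
If $F(U)=\ell_t(U)$, we use $F_0^*(t)\ge pt-F_0(p)$, then~\eqref{eq:Phi} and (S3), to get
\[
F(U)-F_0(p)-H\le w+\tfrac12(U-p)^2-H=\Phi(p,q)-k\le0\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
If $V\ge\sqrt8$, $k\ge k_0$ and $U\ge2+\rho$, then $(V,k)$ is feasible.
\end{lemma}

\begin{proof}
The number $V_2$ is the value of $V>1$ at which $k_0+w=2+\xi$. By monotonicity in $k$, we may therefore assume that $k<1$ and that we are in one of two cases:
\[
\text{(I)}\quad\sqrt8\le V\le V_2\ \text{ and }\ U=2+\rho;\qquad\qquad\text{(II)}\quad V\ge V_2\ \text{ and }\ k=k_0.
\]
Put $a:=1+\rho$, and define $b>0$ by $g(b)=a$. Since $\theta\ge0$, we have $a+b\le2$, with equality in case (II). We claim that there is $q\in[1,a+b]$ with
\begin{equation}\label{eq:q}
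q+\tfrac12(a+b-q)^2=g(a)\qquad\text{and}\qquad V-q\le U-1\,.
\end{equation}
In case (II), take $q=2-\xi$. The equation holds because $\theta=0$, and the inequality holds because $\lambda<0.63<1-\xi$.

In case (I), we have
\[
a=2\sqrt w-1,\quad b=\sqrt{2w-2},\quad g(a)=w+\tfrac12,\quad V=1+\sqrt{1+2w},\quad1.171<w<1.276\,.
\]
The left side of the equation in~\eqref{eq:q} exceeds $g(a)$ at $q=a+b$, since $a+b-g(a)=b-\frac12-\frac14\rho^2>0$. Put $z:=2a+b-V$, which increases with $w$ and lies in $(0.08,0.38)$. By the intermediate value theorem on $[V-a,a+b]$, it suffices to show that
\[
\Theta(w):=g(a)-(V-a)-\tfrac12z^2\ge0\,.
\]
At $V=\sqrt8$ we have $\Theta>0.004$. The derivatives with respect to $w$ satisfy $0.88<a'<0.93$, $0<b'<1.71$ and $0.53<V'<0.55$. So $z'<3.1$ and $\Theta'>1-0.55+0.88-0.38\cdot3.1>0$. This proves the claim.

Consider the staircase with
\[
\varphi(u):=b\ \text{ for }0<u<a,\qquad\varphi(u):=\min\{V,\max\{q,u-1+b\}\}\ \text{ for }a<u<U.
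\]
By~\eqref{eq:q}, $A(a)=g(a)$. The points $(a,1)$ and $(a+1,2)$ lie on the staircase, so $A(a)+B(1)=a+2=g(a)+g(1)$. Hence also $B(1)=g(1)$.

For $s\le\rho$ we have $A(s)=b\le k$. For $\rho<s<a$ we have $A'(s)=\varphi(s+1)-b\ge s$. For $s>a$ we have $A'(s)\le1\le s$ if $s+1<U$, and $A'(s)\le V-q\le s$ if $s+1>U$. Thus $A\le g$.

The function $\psi$ equals $0$ on $(0,b)$, equals $a$ on $(b,q)$, and equals $\min\{U,v+1-b\}$ on $(q,V)$. For $b\le t\le q-1$ we have $B(t)=a\le g(t)$. For $\max\{b,q-1\}<t<1$ we have $B'(t)=\min\{U,t+2-b\}-a\ge t$. So $B\le g$ on $[b,1]$. For $t<b$ we have $B'(t)\ge a\ge t$. Finally, for $1<t<V-1$ we have $B'(t)\le\min\{U,t+2-b\}-a\le t$, because $U-a=1$ in case (I) and $2-b=a$ in case (II). Thus $B\le g$.
\end{proof}

\begin{proof}[Proof of (i)--(iii) in Theorem~\ref{thm:oriented}]
Part (ii) follows from Lemmas~\ref{lem:corner} and~\ref{lem:second}.

For (iii), Lemmas~\ref{lem:nec}, \ref{lem:suff} and~\ref{lem:second} show that the stated condition is equivalent to feasibility for $k_0\le k\le\frac32$. No smaller $k$ is feasible, by Lemma~\ref{lem:corner}. The value $k=\frac32$ is feasible, since $(p,q)=(1,U-1)$ is then a solution; here we use Lemma~\ref{lem:num}(b) and $\lambda\le\frac12$.

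For (i), by~\eqref{eq:kappa1} it suffices to show that $k=\kappa_1(V)$ is feasible. For this $k$ we have $V=g(U)$, $V^2=U^2+2U$ and $U\le V$. If $V\le2$, take $\varphi=0$ on $(0,U)$. Then $B=U\le k$, and $A(s)=V\le g(s)$ for $s\ge U$. For $s=U-e$ with $0<e\le1$ we have $A(s)=(1-e)V\le g(U)-eU\le g(s)$, and $A$ vanishes for smaller $s$.

If $2\le V\le V_1$, then $1<k<\frac32$. Take $q:=V-U\le1$ and $p:=2U-V\in[0,1]$. Conditions (S0)--(S2) are immediate. Condition (S3) reads $V(U-1)\le U^2/2$, which is equivalent to $3U^3-12U+8\le0$. This holds for $\sqrt5-1\le U\le U_1$, so Lemma~\ref{lem:suff} applies.
\end{proof}

\section{Dense oriented graphs}\label{sec:dense}

\begin{proof}[Proof of Corollary~\ref{cor:hhat}]
Let $f(\gamma)$ be the left side of the inequality in the statement. It is continuous, it tends to infinity as $\gamma\to0$, and $f(\alpha)=2\alpha<1$. Let $\gamma_0<\alpha$ be the least solution of $f(\gamma)\le1$.

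Suppose that a sequence of oriented graphs with $\delta^+\ge\alpha n$ has $\sigma/n\to\gamma<\alpha$. Then $\gamma>0$ by Theorem~\ref{thm:digraph}, and $f(\gamma)\le1$ by Theorem~\ref{thm:oriented}. Hence $\widehat h(\alpha)\ge\gamma_0$.

Conversely, Theorem~\ref{thm:oriented} gives tournaments on at most $(1+o(1))n$ vertices with $\delta^+\ge\alpha n$ and $\sigma\le\gamma_0n$. By adding vertices of indegree zero or deleting $o(n)$ vertices, we make the order exactly $n$, at a cost of $o(n)$ in the outdegree. Now fix a small $\eps>0$ and reverse each arc independently with probability $\eps$. By Chernoff's bound, with high probability every outdegree is at least $(\alpha+\eps(1-2\alpha)-o(1))n\ge\alpha n$, and every vertex meets at most $(\eps+o(1))n$ reversed arcs. So $\sigma$ increases by at most $(\eps+o(1))n$. Letting $\eps\to0$ gives $\widehat h(\alpha)\le\gamma_0$.

Let $\alpha\le\alpha_2$, and let $\gamma_2$ be the smaller root of $\gamma-K\gamma^2=\alpha^2/2$. The ratio $r=\alpha/\gamma_2$ satisfies $r\ge\sqrt{2K}$ and $\alpha=r/(r^2/2+K)$. The last expression decreases for $r\ge\sqrt{2K}$, so $r\ge V_2+1$. Thus $f(\gamma)=\alpha^2/(2\gamma)+K\gamma$ for all $\gamma\le\gamma_2$, and $\gamma_0=\gamma_2$.

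Let $\alpha\ge\alpha_1$. By~\eqref{eq:kappa1},
\[
f(\gamma)\ge2\alpha-\gamma+\sqrt{\gamma^2+(\alpha-\gamma)^2}\,,
\]
with equality if $\alpha/\gamma-1\le V_1$. The right side decreases in $\gamma$ and equals $1$ at $\gamma_1:=1-\alpha-\sqrt{2(1-\alpha)(1-2\alpha)}$. The number $V=\alpha/\gamma_1-1$ satisfies $1/\alpha=2+(\sqrt{1+V^2}-1)/(V+1)$. This expression increases with $V$, so $V\le V_1$. Hence $\gamma_0=\gamma_1$.
\end{proof}

Proposition~\ref{prop:exact} describes $n(c,d)$ exactly in terms of integer sequences, whereas~\eqref{eq:ncd} leaves a bounded error.

\begin{problem}
Find an exact formula for $n(c,d)$, at least when $d\ge4c$.
\end{problem}

The arrangements used above also make sense when the indegree and the outdegree are treated differently, which suggests a second question.

\begin{problem}
For which $n,d,c^+,c^-$ does every $n$-vertex digraph, or oriented graph, with minimum outdegree at least $d$ contain a subgraph $H$ with $\delta^+(H)\ge c^+$ and $\delta^-(H)\ge c^-$?
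\end{problem}

\end{document}
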